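\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\pf}{\noindent\textbf{Proof:}~~}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A free fermion and the Lam--Yamauchi relations\\
between Miyamoto involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lam and Yamauchi determined the relations between the Miyamoto involutions
that a subalgebra $A(\hf,c_n^1)$ defines on a vertex operator algebra.
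We give a short proof of their result, based on one identity for the modes of
a free fermion. The proof uses neither the classification nor the complete
reducibility of modules over $A(\hf,c_n^1)$ or the $N=1$ super Virasoro algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a vertex operator algebra (VOA), and let $y\in V$ be a Virasoro
vector which generates the simple Virasoro VOA of central charge
\[
  c_n^0=1-\frac{6}{(n+2)(n+3)},\qquad n\geq 1.
\]
Miyamoto \cite{Mi1} attached to $y$ two automorphisms of order at most two:
$\tau_y$, defined on $V$, and $\sigma_y$, defined on a subalgebra.
For $n=1$ the maps $\tau_y$ give the 2A-involutions of the Monster on the
moonshine VOA. Larger values of $n$ lead to the Baby Monster and the Fischer
groups \cite{HLY1,HLY2,LY16}, and there one has to compare involutions
belonging to different central charges.

Such a comparison is the main result of Lam and Yamauchi \cite{LY}.
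It concerns a VOA $A(\hf,c_n^1)$ whose Griess algebra is spanned by an Ising
vector $e$ and two commuting Virasoro vectors $u$, $v$ of central charges
$c_n^0$, $c_{n+1}^0$. Write $u'=\sigma_eu$ and $v'=\sigma_ev$.
Theorem 4.6 of \cite{LY} says that on every VOA $V$ containing $A(\hf,c_n^1)$
the five $\tau$-involutions commute and satisfy
\begin{equation}\label{eq:main}
  \tau_u\tau_v=\tau_{u'}\tau_{v'}=\tau_e^{\,n+1},\qquad
  \tau_u\tau_{u'}=\tau_v\tau_{v'}=\tau_e^{\,n}.
\end{equation}
Theorem 4.8 of \cite{LY} adds that, for odd $n$, the involution $\sigma_v$ is
defined on the whole commutant of $u$ and agrees there with $\tau_e$.
The case $n=1$ of both theorems goes back to \cite{HLY1}, and the case $n=3$
of the second to \cite{HLY2}.

The only proof for general $n$ that we know of is the original one, which reads
the relations off a list of all irreducible $A(\hf,c_n^1)$-modules. That proof
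passes to a commutant superalgebra \cite{Y} and uses the classification of the
Neveu--Schwarz and Ramond sectors \cite{KW,A1,M}, together with the branching
rules of \cite{GKO}. It also needs complete reducibility in both sectors, which
in the Ramond case rests on the structure of Verma modules \cite{IK} and on
$C_2$-cofiniteness of orbifolds \cite{Mi2}.

Our aim is to prove both theorems, for all $n$ and $V$, without these tools.
Apart from the facts needed to define the involutions, we use only the fermionic
realization of the $c=1/2$ modules and their fusion rules.
Let $w\in V$ be a highest weight vector for $u$ and $v$ which is an eigenvector
of $\tau_e$, and let $\psi_r$ be the highest fermion mode that does not kill $w$.
Then $\tau_ew=(-1)^{2r+1}w$. A consequence of the anticommutation relations,
applied first to $w$ and then to $u_{(0)}w$, shows that the two highest weights
of $w$ are
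\begin{equation}\label{eq:intro}
  \frac{a^2-1}{4(n+2)(n+3)}\quad\text{and}\quad\frac{b^2-1}{4(n+3)(n+4)},
  \qquad b-a=(2r+1)(n+3),
\end{equation}
for some integers $a$, $b$. Both theorems then follow from congruences
modulo $2$ and modulo $n+3$.

Several ideas behind this argument are known. The pair $u$, $v$ comes from
\cite{CPSS,La} and was studied in VOA theory in \cite{A2,LS}.
Splitting off a free fermion is a standard device \cite{GS,Y}, also used in
\cite{LY}; we need only a weak form of it, which we prove.
Weights of the shape \eqref{eq:intro} appear in the decompositions of
\cite{La,A2,LS,BBFLT}. Our calculation was suggested by the fact that the
fermion behaves as a product of degenerate fields for $u$ and $v$
(see Proposition 4.8 of \cite{N} for a recent version).
What we add is a direct derivation of \eqref{eq:intro} which requires no
knowledge of the module containing $w$.

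The article is arranged as follows. Section 2 states the results that we quote
on Virasoro VOAs and the free fermion. In Section 3 we recall $A(\hf,c_n^1)$
and establish \eqref{eq:intro} as Proposition \ref{prop:weights}.
In Section 4 we deduce the two theorems of Lam and Yamauchi,
Theorems \ref{thm:tau} and \ref{thm:sigma}.

\paragraph{Notation and terminology.}
All VOAs are over $\C$, and sub VOAs are graded subalgebras with their own
conformal vectors. For $y\in V_2$ we put $y_m=y_{(m+1)}$, so that
$Y(y,z)=\sum_m y_mz^{-m-2}$. We call $y$ a \emph{Virasoro vector} if the $y_m$
satisfy the Virasoro relations. It is \emph{simple} if the subalgebra
$\la y\ra$ it generates is simple, and an \emph{Ising vector} if moreover its
central charge is $1/2$. Two Virasoro vectors \emph{commute} if all their modes do.
The commutant $\com_V\la y\ra$ is the kernel of $y_{-1}$; it is killed by all
$y_m$ with $m\geq -1$ (cf.~\cite{FZ}). We write $L(c,h)$ for the irreducible
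Virasoro module of central charge $c$ and highest weight $h$.
Highest weight vectors are always non-zero.

\section{Virasoro VOAs and the free fermion}

\subsection{Unitary series and Miyamoto involutions}

By \cite{DMZ,W}, the VOA $L(c_n^0,0)$ is rational, and its irreducible modules
are the $L(c_n^0,h^{(n)}_{i,j})$ with
\begin{equation}\label{eq:kac}
  h^{(n)}_{i,j}=\frac{\bigl(i(n+3)-j(n+2)\bigr)^2-1}{4(n+2)(n+3)},
  \qquad 1\leq i\leq n+1,\quad 1\leq j\leq n+2.
\end{equation}
The substitution $(i,j)\mapsto(n+2-i,n+3-j)$ changes the sign of
$i(n+3)-j(n+2)$. If $y$ is a simple $c=c_n^0$ Virasoro vector of $V$, then $V$
is a direct sum of these modules. In particular $4(n+2)(n+3)y_0$ is
diagonalizable with non-negative integer eigenvalues.

We say that $y$ is \emph{of $\sigma$-type} on a subalgebra $C\ni y$ if every
irreducible $\la y\ra$-submodule of $C$ has highest weight of the form
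$h^{(n)}_{1,j}$ when $n$ is even, or $h^{(n)}_{j,1}$ when $n$ is odd.
In that case we let $\sigma_y$ act on such a submodule as $(-1)^{j+1}$.

\begin{thm}[\cite{Mi1}]\label{thm:miyamoto}
  The map $\tau_y=(-1)^{4(n+2)(n+3)y_0}$ is an automorphism of $V$.
  If $y$ is of $\sigma$-type on $C$, then $\sigma_y$ is an automorphism of $C$.
\end{thm}

For an Ising vector $e$, let $V^{\pm}$ be the $(\pm1)$-eigenspaces of $\tau_e$.
Then $V^+$ is a sum of copies of $L(\hf,0)$ and $L(\hf,\hf)$, and $V^-$ is a
sum of copies of $L(\hf,\tfrac1{16})$. The vector $e$ is of $\sigma$-type on
$V^+$, where $\sigma_e=(-1)^{2e_0}$.

\subsection{Free fermion}\label{sec:fermion}

The following facts are standard (cf.~\cite{KR,DMZ,FRW}). Set
\[
\begin{array}{lll}
  F^+=L(\hf,0)\oplus L(\hf,\hf),\quad & I^+=\Z+\hf,\quad & h^+=0,\smallskip\\
  F^-=L(\hf,\tfrac1{16}), & I^-=\Z, & h^-=\tfrac1{16}.
\end{array}
\]
For $\eps=\pm$ there are operators $\psi_s$, $s\in I^\eps$, on $F^\eps$ such
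that $\psi_s$ lowers weights by $s$ and
\begin{equation}\label{eq:clifford}
  \psi_q\psi_s+\psi_s\psi_q=\delta_{q+s,0}.
\end{equation}
The Virasoro operators on $F^\eps$ are
\begin{equation}\label{eq:e}
  e_m=\frac12\sum_{s}(m-s)\psi_s\psi_{m-s}\quad(m\neq0),\qquad
  e_0=h^\eps+\sum_{s>0}s\,\psi_{-s}\psi_s,
\end{equation}
and they satisfy $[\psi_s,e_m]=(s+\frac m2)\psi_{s+m}$.

An intertwining operator $L(\hf,\hf)\times L(\hf,h)\to L(\hf,h')$ vanishes
unless $(h,h')$ is $(0,\hf)$, $(\hf,0)$ or $(\tfrac1{16},\tfrac1{16})$.
In these three cases it is unique up to a scalar, and its value on the highest
weight vector of $L(\hf,\hf)$ is a multiple of $\psi(z)=\sum_s\psi_sz^{-s-1/2}$.

\section{VOAs containing $A(\hf,c_n^1)$}

\subsection{Griess algebra}

Fix $n\geq1$ and put $p=n+3$. Let $L_{\mathrm{NS}}(c_n^1,0)$ be the simple $N=1$
Virasoro vertex operator superalgebra of central charge
$c_n^1=\frac32\bigl(1-\frac{8}{p^2-1}\bigr)$. By definition, $A(\hf,c_n^1)$ is
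the even part of its tensor product with the superalgebra $F^+$.
Let $e$ and $f$ be the conformal vectors of $F^+$ and
$L_{\mathrm{NS}}(c_n^1,0)$, and set $\w=e+f$. Let $x$ be the tensor product of
the two odd generators, scaled so that $x_{(3)}x=(p^2-9)\vac$.
It is a highest weight vector for $e$ and $f$, of weights $1/2$ and $3/2$.
The Griess algebra, that is, the weight two space with the commutative product
$(y,y')\mapsto y_0y'$, has the basis $e,f,x$, and
$x_0x=2(p^2-9)e+2(p^2-1)f$.

Set $g=4e-x$ and
\begin{equation}\label{eq:uv}
  u=\frac{(p+1)\w-g}{2p}=\frac{ne+(n+4)f+x}{2(n+3)},\qquad v=\w-u,
\end{equation}
so that
\begin{equation}\label{eq:g}
  g=(p+1)v-(p-1)u.
\end{equation}
Then $u$ and $v$ are commuting simple Virasoro vectors of central charges
$c_n^0$ and $c_{n+1}^0$ \cite{A2,LS}. This fact is needed already to define
$\tau_u$ and $\tau_v$; it follows from the multiplication table and the
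unitarity of $A(\hf,c_n^1)$. The automorphism $\sigma_e$ fixes $e$ and $f$ and
negates $x$. We write $u'=\sigma_eu$, $v'=\sigma_ev$ and $g'=\sigma_eg=4e+x$.

From now on, $V$ is any VOA with a sub VOA $U\cong A(\hf,c_n^1)$.
Since $x$ may be replaced by $-x$, whatever we prove for $(u,v,g)$ also holds
for $(u',v',g')$. Note that $\w_0=u_0+v_0$ is diagonalizable on $V$, and that its
eigenvalues are non-negative rational numbers with bounded denominators.

\begin{lem}\label{lem:commute}
  The maps $\tau_e,\tau_u,\tau_v,\tau_{u'},\tau_{v'}$ commute with $y_m$ for all
  $y\in U_2$ and $m\in\Z$. In particular they commute with each other.
\end{lem}

\pf
On $U_2$ the operators $e_0$, $f_0$, $x_0$ have traces $5/2$, $7/2$, $0$, so
$u_0$ and $v_0$ have traces $3-2/p$ and $3+2/p$. Both have the eigenvalues $2$
and $0$ on $\C u+\C v$, so their remaining eigenvalues are $1-2/p$ and $1+2/p$.
Hence $4p(p-1)u_0$ and $4p(p+1)v_0$ have only even eigenvalues on $U_2$, and so
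does $48e_0$. Thus each of the five automorphisms fixes $U_2$ pointwise.
\qed

\subsection{Fermion operators}

Fix $\eps=\pm$. Let $T_h$ be the space spanned by the highest weight vectors of
weight $h$ for $e$ in $V^\eps$, and put $T=\bigoplus_hT_h$. Then
\[
  V^\eps=\bigoplus_h L(\hf,h)\otimes T_h\ \subset\ W:=F^\eps\otimes T.
\]
The operators $\psi_s$ and $e_m$ act on the first factor of $W$, and the $f_m$
act on the second. Below, the indices of $\psi$, $G$ and $H$ run over $I^\eps$.
The next lemma is proved by the usual argument for factoring intertwining
operators (cf.~\cite{DMZ,ADL,Y}).

\begin{lem}\label{lem:factor}
  There are linear operators $G_s$ on $T$ such that each vector is killed by
  $G_s$ for $s\gg0$ and
  \begin{equation}\label{eq:x}
    x_m=\sum_s\psi_s\otimes G_{m-s}\qquad\text{on } V^\eps.
  \end{equation}
\end{lem}

\pf
Let $N\cong L(\hf,\hf)$ be the $\la e\ra$-submodule of $U$ generated by $x$.
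For $y\in N$ we have $f_0y=\frac32y$ and
$\partial_zY(y,z)=Y(e_{-1}y+f_{-1}y,z)$, so the commutator formula gives
\begin{equation}\label{eq:f0}
  [f_0,Y(y,z)]=\bigl(z\partial_z+\tfrac32\bigr)Y(y,z)-zY(e_{-1}y,z).
\end{equation}
Since $f_0=\w_0-h$ on $T_h$, each $T_h$ has a basis of $f_0$-eigenvectors $\eta$,
with eigenvalues $d(\eta)\geq-1/2$. In the resulting basis of $T$ write
\[
  Y(y,z)(\phi\otimes\eta)=\sum_\zeta Y_{\zeta\eta}(y,z)\phi\otimes\zeta .
\]
Put $s=d(\eta)-d(\zeta)$. The map $z^{s+3/2}Y_{\zeta\eta}(\,\cdot\,,z)$ inherits
from $Y$ the Jacobi identity with elements of $\la e\ra$, and it has the
$e_{-1}$-derivative property by \eqref{eq:f0}. So it is an intertwining operator
of $\la e\ra$-modules, and by Section \ref{sec:fermion}
\[
  Y_{\zeta\eta}(x,z)=\lambda_{\zeta\eta}\,z^{-s-3/2}\psi(z),\qquad
  \lambda_{\zeta\eta}\in\C .
\]
Only integral powers of $z$ occur, so $\lambda_{\zeta\eta}=0$ unless $s\in I^\eps$.
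Define $G_s\eta=\sum\lambda_{\zeta\eta}\zeta$, summed over the $\zeta$ with
$d(\zeta)=d(\eta)-s$. This sum is finite: if we choose $\phi$ and $q$ with
$\psi_q\phi\neq0$, then $\lambda_{\zeta\eta}\psi_q\phi$ is the $\zeta$-component
of the vector $x_{q+s}(\phi\otimes\eta)$. The sum is empty for $s>d(\eta)+1/2$,
and \eqref{eq:x} holds by construction.
\qed
\medskip

We use \eqref{eq:x} to extend $x_m$, and hence $g_m$ and $g'_m$, to linear
operators on $W$. We shall need no relations among the $G_s$ and no $U$-module
structure on $W$. We omit the tensor signs, so that $G_q$ commutes with $\psi_s$,
and we set
\[
  H_s=2s\psi_s-G_s .
\]
By \eqref{eq:clifford} we have $\psi_sx_m+x_m\psi_s=G_{s+m}$. Together with the
formula for $[\psi_s,e_m]$ this gives
\begin{align}
  \psi_s\w_m&=\w_m\psi_s+\bigl(s+\tfrac m2\bigr)\psi_{s+m},\label{eq:psi-w}\\
  \psi_sg_m&=g'_m\psi_s+2s\psi_{s+m}+H_{s+m}.\label{eq:psi-g}
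\end{align}
The following identity is the key to the proof.

\begin{lem}\label{lem:key}
  Let $r\in I^\eps$ with $k:=r+\hf\geq0$, and let $\xi\in W$ satisfy
  $\psi_s\xi=0$ for all $s>r$. Then
  \[
    \sum_{m\geq0}\psi_{r-m}\,g_m\xi=k\,(H_r+k\psi_r)\xi .
  \]
\end{lem}

\pf
We first check that
\begin{equation}\label{eq:gm}
  g_m\xi=\sum_{s\leq r}\psi_sH_{m-s}\xi+\delta_{m,0}\,k^2\xi .
\end{equation}
The terms with $s>r$ in \eqref{eq:x} kill $\xi$. So do those in \eqref{eq:e}
when $m\neq0$, since $\psi_s$ and $\psi_{m-s}$ then anticommute.
It remains to treat $e_0$. Using $4h^\eps+\sum_{0<s\leq r}2s=k^2$, we find
\[
  \sum_{s\leq r}(-2s)\psi_s\psi_{-s}\xi
  =\sum_{s>0}2s\,\psi_{-s}\psi_s\xi+\sum_{0<s\leq r}2s\,(\psi_{-s}\psi_s-1)\xi
  =(4e_0-k^2)\xi .
\]
This proves \eqref{eq:gm}. Putting $q=r-m$, we obtain
\[
  \sum_{m\geq0}\psi_{r-m}\,g_m\xi
  =\sum_{q,s\leq r}\psi_q\psi_sH_{r-q-s}\xi+k^2\psi_r\xi .
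\]
The double sum is finite because $H_s\xi=0$ for $s\gg0$. Its range and the
factor $H_{r-q-s}$ are symmetric in $q$ and $s$, so by \eqref{eq:clifford} we may
replace $\psi_q\psi_s$ by $\frac12\delta_{q+s,0}$. There are $2k$ indices $s$ with
$|s|\leq r$, so the double sum equals $kH_r\xi$.
\qed

\subsection{Highest weight vectors}

Let $0\neq w\in V^\eps$. We have $\psi_sw=0$ for $s\gg0$, while by
\eqref{eq:clifford} the vectors $\psi_sw$ and $\psi_{-s}w$ cannot both vanish.
So there is a largest $r\in I^\eps$ with $\psi_rw\neq0$, and $r\geq-1/2$.
We define $k(w)=r+1/2$. By the definition of $I^\eps$,
\begin{equation}\label{eq:parity}
  \tau_ew=(-1)^{2k(w)}w .
\end{equation}
The number $k(w)$ is defined in terms of $e$ alone, so it does not change when
$x$ is replaced by $-x$.

\begin{prop}\label{prop:weights}
  Let $w\in V^\eps$ be a highest weight vector for $u$ and $v$, of weights
  $\alpha$ and $\beta$, and let $k=k(w)$. Then there are integers $a$ and $b$ with
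  \[
    a^2=4p(p-1)\alpha+1,\qquad b^2=4p(p+1)\beta+1,\qquad b-a=2kp .
  \]
\end{prop}

\pf
It suffices to find complex numbers $a$, $b$ with these properties, as they are
then integers by \eqref{eq:kac}. By \eqref{eq:g} we have $g_mw=0$ for $m>0$ and
$g_0w=\gamma w$, where $\gamma=(p+1)\beta-(p-1)\alpha$. Given the first of the
three equations, the second is equivalent to
\begin{equation}\label{eq:diff}
  b^2-a^2=4p\gamma .
\end{equation}

Put $r=k-\hf$ and $\tilde w=\psi_rw\neq0$. By \eqref{eq:psi-g} with $m=0$,
\begin{equation}\label{eq:Hw}
  H_sw=(\gamma-2s-g'_0)\psi_sw ,
\end{equation}
so $H_sw=0$ for $s>r$. Lemma \ref{lem:key}, applied to $w$, reads
\[
  \gamma\tilde w=k(H_rw+k\tilde w).
\]
If $k=0$, then $\gamma=0$ and we can take $a=b$.
Suppose that $k>0$, and write $\gamma=kt$. Then the last equation and
\eqref{eq:Hw} give
\begin{equation}\label{eq:first}
  H_rw=(t-k)\tilde w,\qquad g'_0\tilde w=(\gamma-t-k+1)\tilde w .
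\end{equation}

Next consider $\xi=2p\,u_{-1}w=\bigl((p+1)\w_{-1}-g_{-1}\bigr)w\in V^\eps$.
By \eqref{eq:g} and the Virasoro relations for $u$ and $v$ on $V$,
\[
  g_0\xi=(\gamma-p+1)\xi,\qquad g_1\xi=-4p(p-1)\alpha\,w,\qquad
  g_m\xi=0\quad(m\geq2).
\]
For $s>r$, equations \eqref{eq:psi-w} and \eqref{eq:psi-g} with $m=-1$ give
\[
  \psi_s\xi=\bigl((p+1)(s-\hf)-2s\bigr)\psi_{s-1}w-H_{s-1}w .
\]
Hence $\psi_s\xi=0$ for $s>r+1$, and by \eqref{eq:first}
\[
  \psi_{r+1}\xi=\mu\tilde w,\qquad \mu:=kp-t-1 .
\]
From \eqref{eq:psi-g} with $m=0$ and \eqref{eq:first} we also get
\[
  H_{r+1}\xi=\bigl(\gamma-p+1-(2k+1)-g'_0\bigr)\mu\tilde w
  =(t-p-k-1)\mu\tilde w .
\]
Now apply Lemma \ref{lem:key} to $\xi$, with $r+1$ in place of $r$.
Both sides are multiples of $\tilde w$, and the coefficients give
\[
  (kt-p+1)\mu-4p(p-1)\alpha=(k+1)(t-p)\mu .
\]
Therefore $4p(p-1)\alpha=(kp-t+1)\mu=(t-kp)^2-1$.
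We take $a=t-kp$ and $b=t+kp$. Then $b-a=2kp$, and $b^2-a^2=4pkt$, which is
\eqref{eq:diff}.
\qed

\section{Automorphisms}

We can now prove the two main theorems.

\begin{thm}[Theorem 4.6 of \cite{LY}]\label{thm:tau}
  Let $V$ be a VOA with a sub VOA $U\cong A(\hf,c_n^1)$. Define $e,u,v\in U$ as
  in \eqref{eq:uv}, and put $u'=\sigma_eu$, $v'=\sigma_ev$. In $\aut(V)$ one has:
  \\
  (1) The maps $\tau_e,\tau_u,\tau_v,\tau_{u'},\tau_{v'}$ commute pairwise.
  \\
  (2) For even $n$: $\tau_u\tau_v=\tau_{u'}\tau_{v'}=\tau_e$, $\tau_u=\tau_{u'}$
  and $\tau_v=\tau_{v'}$.
  \\
  (3) For odd $n$: $\tau_u=\tau_v$, $\tau_{u'}=\tau_{v'}$ and
  $\tau_u\tau_{u'}=\tau_v\tau_{v'}=\tau_e$.
  \\
  (4) The five maps generate an elementary abelian $2$-group of rank at most $2$.
\end{thm}

\pf
Assertion (1) is part of Lemma \ref{lem:commute}. We will show that
\begin{equation}\label{eq:goal}
  \tau_u\tau_v=\tau_e^{\,p},\qquad \tau_u\tau_{u'}=\tau_e^{\,p-1}.
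\end{equation}
By symmetry we then have $\tau_{u'}\tau_{v'}=\tau_e^{\,p}$, and so
$\tau_v\tau_{v'}=\tau_u\tau_{u'}$. As $p=n+3$, this gives \eqref{eq:main}, which
is (2) and (3). It also shows that $\tau_e$ and $\tau_u$ generate the group,
which gives (4).

It is enough to check \eqref{eq:goal} on one non-zero vector in each common
eigenspace $M\neq0$ of the five maps. By Lemma \ref{lem:commute}, $M$ is stable
under all $y_m$ with $y\in U_2$. Choose an eigenvector $w$ of $u_0$ in the lowest
eigenspace of $\w_0$ on $M$. Then $y_mw=0$ for all $y\in U_2$ and $m>0$, so
Proposition \ref{prop:weights} applies to $w$. With its notation,
$\tau_uw=(-1)^{a+1}w$ and $\tau_vw=(-1)^{b+1}w$. By \eqref{eq:parity},
\[
  \tau_u\tau_vw=(-1)^{2kp}w=\tau_e^{\,p}w .
\]

For the second relation, suppose first that $M\subset V^+$. On $V^+$ the
automorphism $\sigma_e=(-1)^{2e_0}$ is defined, and it commutes with $\tau_u$ by
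Lemma \ref{lem:commute}. Hence $\tau_{u'}=\sigma_e\tau_u\sigma_e=\tau_u$ on $M$,
as required.

Now suppose that $M\subset V^-$. Then $w$ is a highest weight vector for $e$ of
weight $1/16$. So $\psi_sw=0$ for $s>0$, that is, $k=1/2$. Let $g_0w=\gamma w$.
Since $g+g'=8e$, we have $g'_0w=\gamma'w$ with $\gamma+\gamma'=1/2$. Thus $w$ is
also a highest weight vector for $u'$ and $v'$; let $a'$, $b'$ be the
corresponding integers. We have $b=a+p$ and $b'=a'+p$, so \eqref{eq:diff} becomes
\[
  2a+p=4\gamma,\qquad 2a'+p=4\gamma' .
\]
Adding these gives $a+a'=1-p$, whence
$\tau_u\tau_{u'}w=(-1)^{p-1}w=\tau_e^{\,p-1}w$.
\qed

\begin{thm}[Theorem 4.8 of \cite{LY}]\label{thm:sigma}
  In the setting of Theorem \ref{thm:tau}, let $n$ be odd and put
  $C=\com_V\la u\ra$. Then $v$ is of $\sigma$-type on $C$, and
  $\sigma_v=\tau_e$ on $C$.
\end{thm}

\pf
By Lemma \ref{lem:commute}, $\tau_e$ preserves $C$ and commutes with the $v_m$.
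So $C$ is a sum of irreducible $\la v\ra$-modules, each contained in $V^+$ or
$V^-$. Let $w$ be the highest weight vector of one of them, of weight
$\beta=h^{(n+1)}_{i,j}$. Proposition \ref{prop:weights} applies with $\alpha=0$,
so $a=\pm1$. By \eqref{eq:kac} we have $b=\pm\bigl(i(p+1)-jp\bigr)$. After
replacing $(i,j)$ by $(p-i,p+1-j)$ if necessary, we may assume that
\[
  i(p+1)-jp=ab=1+2kap .
\]
Since $1\leq i\leq p-1$, reduction modulo $p$ gives $i=1$, and then $j=1-2ka$.
As $n+1$ is even, this shows that $v$ is of $\sigma$-type on $C$. On the module
generated by $w$ we have $\sigma_v=(-1)^{j+1}=(-1)^{2k}$, which equals $\tau_e$
by \eqref{eq:parity}.
\qed

\begin{rem}
  The paper \cite{LY} also characterizes $A(\hf,c_n^1)$ by its Griess algebra,
  proves that it is rational and lists its irreducible modules.
  These results are neither used nor reproved here.
\end{rem}

\end{document}
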